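# Stochastic resonance in time-delayed bistable systems at short and long delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The signal-to-noise ratio (SNR) of an overdamped double well with feedback $\epsilon x(t-\tau)$ is calculated in linear response, with error bounds and without a two-state or Fokker-Planck closure. For any $\epsilon>-1$ the SNR is obtained to second order in $\tau$. For weak feedback it is obtained to every order in $\epsilon$, with remainders that are uniform in $\tau\in[0,\infty)$. At short delay the adiabatic resonance peak is proportional to $1/(1+\epsilon\tau)$. A short delay therefore lowers the peak for positive feedback and raises it for negative feedback, opposite to the prediction of Shao and Chen. For weak feedback the effect changes sign at longer delay, and negative feedback has a finite optimal delay. At long delay, the resonances that the feedback produces in the response cancel from the SNR through order $\epsilon^2$.

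---

Feedback in lasers, neural circuits and genetic switches acts after a finite time. When such a system is also noisy, its one-time probability density obeys no closed equation, and analytical work has relied on approximations. Guillouzic, L'Heureux and Longtin derived a Markov equation to first order in the delay and applied it to transition rates [1]. Frank developed a perturbation theory for stationary densities [2] and later for autocorrelation functions [3]. Loos and Klapp proposed closures for longer delays [4], and Schwartz et al. gave a variational theory of the switching exponent [5].

Stochastic resonance (SR), introduced by Benzi et al. [6], is the improvement of the response to a weak signal by noise. Its usual measure is the SNR, which has a peak as a function of the noise strength. The peak is most often calculated in the two-state model [7,8]. Linear response theory describes it without that reduction [9].

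For the double well with delayed feedback, Tsimring and Pikovsky solved a two-state model suited to long delays [10]. They found resonances of the response near the inverse delay and its harmonics. Shao and Chen [11] treated short delays by combining the approximation of Ref. [2] with the two-state model. They concluded that delay promotes SR for positive feedback and suppresses it for negative feedback. Recently Valido et al. used a short-delay WKB approximation to study spectral amplification in an underdamped active version of the model [12]. None of these treatments bounds its error, and none follows the SNR from short to long delay.

In this paper we derive the SNR from the delay equation itself. The results are a second-order formula for short delay [Eq. (20)], an expansion to all orders in the feedback that is uniform in the delay [Eq. (28)], and its long-delay form [Eq. (32)]. They determine the behavior of the SR peak [Eqs. (34)–(36)]. The leading short-delay factor could be obtained formally from the equation of Ref. [1], and the first-order term in the feedback is of the kind studied in Ref. [3]. To our knowledge the higher orders, the error bounds, and the change of sign of the delay effect on the peak are new. The tools are martingale approximation through a Poisson equation [13], reflection coupling [14], and Wu's measure of dependence [15].

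The model is

$$
dx_t=\left[x_t-x_t^3+\epsilon x_{t-\tau}+A\cos\Omega t\right]dt+\sigma\,dW_t,\qquad \sigma=\sqrt{2D}. \tag{1}
$$

For the height of the SR peak, Ref. [11] predicts

$$
R_{\max}^{\rm SC}=16\sqrt2\,e^{-2}A^2\,\frac{1+\epsilon\tau}{(1+\epsilon)^2}. \tag{2}
$$

Below, $D$, $\Omega$ and $\epsilon$ range over fixed compact subsets of $(0,\infty)$, $[0,\infty)$ and $(-1,\infty)$. The constants $C,c>0$ and those in $O(\cdot)$ may depend on these sets and on the order of an expansion, but not on $\tau$. The symbol $E$ denotes the stationary expectation at $A=0$, $\|\cdot\|_n$ is the corresponding $L^n$ norm, and $\mathcal F_t$ is the past of the process. A functional of the path is called odd if it changes sign under $(x,W)\to(-x,-W)$.

We first establish the stationary state for $\tau\le\tau_0$, where $\tau_0\geq 1$ is arbitrary and the constants may depend on it. We use Harris' theorem [16]. It assumes that a Markov kernel satisfies $PV\le V/2+K$, and that on each sublevel set of $V$ the total variation distance between transition probabilities is bounded away from one. It gives a unique invariant law, approached exponentially fast in the $V$-weighted norm, with constants determined by these bounds.

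Take as the state a path segment $\varphi$ of length $2\tau_0$, with supremum norm $\|\varphi\|$, and take the time step $T=2\tau_0+1$. Put $y=x-\sigma W$, $w=\sigma\max_{[0,T]}|W|$ and $m=\max_{[-2\tau_0,T]}|x|$. Whenever $|y|\ge2w$,

$$
d|y|/dt\le-|y|^3/8+(1+|\epsilon|)m .
$$

This gives first $m\le C(1+w+\|\varphi\|)$ and then $\max_{[1,T]}|x|\le C(1+w+\|\varphi\|^{1/3})$. The first assumption therefore holds with $V=\|\varphi\|^n$ for every $n$.

For the second assumption, let $x'$ start from $\varphi'$. The path that has history $\varphi$ and equals $x'_t+[\varphi(0)-\varphi'(0)](1-t)_+$ for $t\ge0$ coincides with $x'$ after time 1. It solves Eq. (1) with an extra adapted drift, whose mean square integral on $[0,T]$ is bounded on sublevel sets. By Girsanov's theorem its relative entropy $\mathcal H$ with respect to the solution from $\varphi$ is bounded. The total variation distance at time $T$ is then at most $1-e^{-\mathcal H}/2$ [17].

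Thus every $\epsilon$ and $\tau$ has a unique, symmetric, exponentially mixing stationary state with finite moments. For even $n$, Itô's formula and Hölder's inequality give $Ex^{n+2}\le(1+|\epsilon|)Ex^n+(n-1)D\,Ex^{n-2}$. Consequently

$$
\|x_t\|_n\le C_n,\qquad \|x_t-x_s\|_n\le C_n|t-s|^{1/2}\quad(|t-s|\le1), \tag{3}
$$

uniformly over all $\tau\ge0$.

Let $H(t)$ be the linear response function. By Girsanov's theorem it satisfies the Furutsu-Novikov relation $E[x_t\int f\,dW]=\sigma\int H(t-s)f(s)\,ds$ for deterministic $f$, so mixing makes it integrable. The susceptibility and the spectrum are

$$
\chi=\int_0^\infty e^{-i\Omega t}H(t)\,dt,\qquad S=\int_{-\infty}^\infty e^{-i\Omega t}E[x_tx_0]\,dt .
$$

In linear response the signal adds the line $\frac{\pi}{2}A^2|\chi|^2\delta(\omega-\Omega)$ to the background $S$. With the normalization of Ref. [11], the SNR is

$$
R=\frac{\pi A^2}{4D}\,\Gamma,\qquad \Gamma=\frac{\sigma^2|\chi|^2}{S}. \tag{4}
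$$

The factor $\Gamma$ is the coherence between $x$ and the noise, and $\Gamma\le1$, as is well known [9].

To calculate $\Gamma$, define for a stationary differential $dN$ the seminorm

$$
\|dN\|_\Omega^2=\limsup_{T\to\infty}\frac1T\,E\left|\int_0^Te^{-i\Omega t}dN_t\right|^2 .
$$

We write $dN\simeq dN'$ when the difference has seminorm zero. For stationary square-integrable $\Phi$ we have $d\Phi-i\Omega\Phi\,dt\simeq0$. For adapted $Z$ we have $\|Z\,dW\|_\Omega=\|Z\|_2$. Also $\|F\,dt\|_\Omega^2\le\int|E[F_t\bar F_0]|\,dt$, and this bound holds already at each finite $T$. Davydov's inequality [18] bounds a covariance by the $L^4$ norms times the square root of the mixing coefficient. It gives

$$
\|F\,dt\|_\Omega\le C\|F\|_4\qquad(\tau\le\tau_0) \tag{5}
$$

for every odd functional $F_t$ of the path on $[t-2\tau_0,t]$.

Now $S=\|x\,dt\|_\Omega^2$, and $\sigma\chi$ is the corresponding scalar product of $x\,dt$ with $dW$. So if $\|x\,dt-\sigma Z\,dW\|_\Omega\le\eta$ for a stationary adapted $Z$, then $|\chi-EZ|\le\eta/\sigma$ and $|\sqrt S-\sigma\|Z\|_2|\le\eta$. If $\eta$ is small and $\|Z\|_2$ is bounded above and below, it follows that

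$$
\Gamma=\frac{|EZ|^2}{E|Z|^2}+O(\eta). \tag{6}
$$

The task is to find such a $Z$.

All coefficients will be expressed through the system without feedback. For $a>0$ put

$$
b(x)=ax-x^3,\qquad L=D\partial_x^2+b\,\partial_x,\qquad P_t=e^{tL}.
$$

Let $\langle\cdot\rangle$ and ${\rm Cov}$ refer to the density $p\propto\exp[(ax^2/2-x^4/4)/D]$. Let $\mathcal P$ be the class of smooth functions whose derivatives of every order grow at most polynomially. For $f\in\mathcal P$ and each $j\geq0$,

$$
\left|\partial_x^j\big(P_tf-\langle f\rangle\big)(x)\right|\le Ce^{-ct}(1+|x|)^N , \tag{7}
$$

with constants controlled by polynomial bounds on finitely many derivatives of $f$ [19]. The constants are locally uniform in $a$ and $D$, because Eq. (7) also follows from Harris' theorem and the Bismut formula for the derivatives of $P_1$. Hence $i\Omega-L$ is invertible on odd functions in $\mathcal P$, including at $\Omega=0$. By the resolvent identity its inverse depends smoothly on $a$, $D$ and $\Omega$. Define the even function

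$$
g=\left[(i\Omega-L)^{-1}x\right]' .
$$

For $\Omega=0$ it is the quadrature $g(x)=[Dp(x)]^{-1}\int_x^\infty y\,p(y)\,dy$. Without feedback, Itô's formula gives $x\,dt\simeq\sigma g(x)\,dW$, so the coherence is

$$
\Gamma_0(a,D,\Omega)=\frac{|\langle g\rangle|^2}{\langle|g|^2\rangle}=\Gamma_0(1,D/a^2,\Omega/a). \tag{8}
$$

The last equality follows by rescaling $x$ and $t$. We have $\Gamma_0>0$, because $D\langle g\rangle=\langle x(-L)(i\Omega-L)^{-1}x\rangle$ has positive real part by the spectral theorem. We shall also use

$$
u=2\,{\rm Re}\frac{g}{\langle g\rangle}-\frac{|g|^2}{\langle|g|^2\rangle},\qquad v=\frac{2}{\langle g\rangle}-\frac{2\bar g}{\langle|g|^2\rangle}. \tag{9}
$$

Consider first a short delay, with feedback of any strength. Put

$$
a=1+\epsilon,\qquad\gamma=1+\epsilon\tau,\qquad\mu=\epsilon\tau^2/2,\qquad\eta=|\epsilon|\tau^{5/2},
$$

and take $\tau\le1$ so small that $\gamma\ge1/2$ and $a-3D\mu\ge a/2$. The standard change of variable $z_t=\gamma^{-1}(x_t+\epsilon\int_{t-\tau}^tx_s\,ds)$ turns Eq. (1), at $A=0$, into the exact equation

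$$
\gamma\,dz_t=b(x_t)\,dt+\sigma\,dW_t. \tag{10}
$$

Since $x_{t-r}\,dt\simeq e^{-i\Omega r}x_t\,dt$, the differential $z\,dt$ is equivalent to a nonzero constant times $x\,dt$. Thus $z$ and $x$ have the same $\Gamma$. For $\phi\in\mathcal P$, Eq. (10) gives

$$
d\phi(z)=\tilde L\phi\,dt+\gamma^{-1}\phi'(z)\left\{\sigma\,dW+[b(x)-b(z)]\,dt\right\},\qquad \tilde L=\frac{D}{\gamma^2}\partial^2+\frac b\gamma\,\partial . \tag{11}
$$

A tilde on $g$ or on an average will mean evaluation at $(a,D/\gamma,\gamma\Omega)$.

The memory is contained in $b(x)-b(z)$. With errors measured in any $L^n$, Eq. (3) gives

$$
x_t-z_t=\frac\epsilon\gamma\int_{t-\tau}^t(s-t+\tau)\,dx_s=\epsilon\sigma N_t+\mu\,b(z_{t-\tau})+O(\eta),
$$

where $N_t=\int_{t-\tau}^t(s-t+\tau)\,dW_s=O(\tau^{3/2})$. Let $f\in\mathcal P$ and $q=fb'$. Then $f(z)[b(x)-b(z)]=q(z)(x-z)+O(\epsilon^2\tau^3)$, and

$$
q(z_t)=q(z_{t-\tau})+\sigma q'(z_{t-\tau})(W_t-W_{t-\tau})+O(\tau).
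$$

Multiplying the two expansions, we find

$$
f(z_t)[b(x_t)-b(z_t)]=\epsilon\sigma q(z_{t-\tau})N_t+\mu\,(qb+2Dq')(z_t)+M_t+O(\eta), \tag{12}
$$

with $M_t=\epsilon\sigma^2q'(z_{t-\tau})[(W_t-W_{t-\tau})N_t-\tau^2/2]$. Both $N_t$ and $M_t$ have conditional mean zero given $\mathcal F_{t-\tau}$. Therefore

$$
E\{f(z)[b(x)-b(z)]\}=\mu\,E(qb+2Dq')(z)+O(\eta). \tag{13}
$$

The same property makes $M$ uncorrelated at lags larger than $\tau$, so that $\|M\,dt\|_\Omega^2\le2\tau\|M\|_2^2=O(\eta^2)$. For the first term of Eq. (12), exchanging the order of integration gives

$$
\epsilon\,q(z_{t-\tau})N_t\,dt\simeq\left[\epsilon\int_0^\tau(\tau-r)e^{-i\Omega r}q(z_{t+r-\tau})\,dr\right]dW_t .
$$

The bracket is adapted and equals $\mu q(z_t)+O(\eta)$. When $f$ is even, the remainder in Eq. (12) is odd and Eq. (5) applies to it. Hence, up to $O(\eta)$ in the seminorm,

$$
f(z)[b(x)-b(z)]\,dt=\mu\left[\sigma q\,dW+(qb+2Dq')\,dt\right]. \tag{14}
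$$

The stationary averages of $z$ follow from Eq. (13). For $k\in\mathcal P$, insert the solution of $-\tilde L\phi=k-\widetilde{\langle k\rangle}$ into Eq. (11) and take the mean. This gives first $Ek(z)=\widetilde{\langle k\rangle}+O(\mu)$. Using this estimate on the right of Eq. (13) then gives

$$
Ek(z)=\widetilde{\langle k\rangle}+\mu\langle qb+2Dq'\rangle+O(\eta),
$$

where $q=K'b'$ and $-LK=k-\langle k\rangle$. Two integrations by parts yield $\langle qb+2Dq'\rangle=-\langle K'bb'\rangle=-{\rm Cov}(k,b^2)/2D$. From $D^2p''=(b^2+Db')p$ we also have $D^2\langle k''\rangle={\rm Cov}(k,b^2)-3D\,{\rm Cov}(k,x^2)$. So

$$
Ek(z)=\widetilde{\langle k\rangle}-\mu\left[\tfrac D2\langle k''\rangle+\tfrac32{\rm Cov}(k,x^2)\right]+O(\eta). \tag{15}
$$

The covariance term is the first-order change of $p$ under $a\to a-3D\mu$.

We can now construct $Z$. In Eq. (11) take $\phi=(i\Omega-\tilde L)^{-1}x$, for which $\phi'=\gamma\tilde g$. This gives

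$$
z\,dt\simeq\tilde g(z)\left\{\sigma\,dW+[b(x)-b(z)]\,dt\right\}.
$$

Apply Eq. (14). In the terms proportional to $\mu$ we may set $q=gb'$, since $\tilde g=g+O(\tau)$. Next use Eq. (11) with $\psi=(i\Omega-L)^{-1}(qb+2Dq')$. Together with Eq. (5), it shows that $(qb+2Dq')\,dt=\sigma\psi'\,dW+O(\tau)$ in the seminorm. Thus Eq. (6) holds for $z$ with

$$
Z=\tilde g(z)+\mu\,\zeta(z),\qquad\zeta=gb'+\psi'. \tag{16}
$$

The function $\zeta$ has a simpler form. Let $\mathcal M=i\Omega-L-b'$. It satisfies $\mathcal M\phi'=[(i\Omega-L)\phi]'$, so it is invertible on even functions in $\mathcal P$, and $\mathcal Mg=1$. Direct differentiation, using $\mathcal Mg=1$ and $b''=-6x$, gives

$$
\begin{aligned}
\mathcal M\zeta&=i\Omega b'g+D(b'g''+2b''g'+b'''g),\\
\mathcal Mg''&=2b'g''+3b''g'+b'''g,\\
\mathcal M\,\partial_ag&=(xg)'=-\tfrac16(b''g)'.
\end{aligned}
$$

Comparing these identities, we obtain

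$$
\zeta=\tfrac D2g''-3D\,\partial_ag+i\Omega h,\qquad h=\mathcal M^{-1}(b'g). \tag{17}
$$

Substitute Eq. (17) into Eq. (16) and average with Eq. (15). The terms in $g''$ cancel, leaving

$$
EZ=\widetilde{\langle g\rangle}+\mu\left[-3D\,\partial_a\langle g\rangle+i\Omega\langle h\rangle\right]+O(\eta), \tag{18}
$$

$$
E|Z|^2=\widetilde{\langle|g|^2\rangle}+\mu\left[-3D\,\partial_a\langle|g|^2\rangle-D\langle|g'|^2\rangle+2\,{\rm Re}\,i\Omega\langle\bar gh\rangle\right]+O(\eta). \tag{19}
$$

Here $\partial_a$ acts on both $g$ and $p$. Equations (4), (6), (18) and (19) give the first result. *For any feedback strength $\epsilon>-1$, as $\tau\to0$,*

$$
\boxed{\;R=\frac{\pi A^2}{4D}\left[\Gamma_0\!\left(a-3D\mu,\frac D\gamma,\gamma\Omega\right)(1+\mu Q)+O\!\left(|\epsilon|\tau^{5/2}\right)\right],\;} \tag{20}
$$

*where*

$$
Q=D\,\frac{\langle|g'|^2\rangle}{\langle|g|^2\rangle}-\Omega\,{\rm Im}\langle vh\rangle .
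$$

Neither weak noise nor low frequency has been assumed.

We turn to arbitrary delay and weak feedback. From here until the discussion of the peak, $a=1$, and $E^0$ denotes the stationary expectation at $\epsilon=0$. We work with monomials

$$
F_t=\prod_{j=1}^nf_j(x_{t-s_j}),\qquad\tau\ge s_1\ge\dots\ge s_n\ge0, \tag{21}
$$

whose factors belong to $\mathcal P$ and are each even or odd. Equation (5) cannot be used as $\tau\to\infty$, since correlations recur at every multiple of $\tau$. We claim instead that there is an $\epsilon_0>0$ such that every odd monomial satisfies

$$
\int|E[F_t\bar F_0]|\,dt\le C\qquad\text{for }|\epsilon|\le\epsilon_0\text{ and all }\tau\ge0. \tag{22}
$$

The constant depends on $n$ and on the bounds for the factors, but not on the lags.

To prove the claim, consider $dy=[y-y^3+\lambda(t)]\,dt+\sigma\,dW$ with an arbitrary deterministic continuous force $\lambda$. Drive two solutions by opposite noises until they meet [14]. Until then their distance obeys $d\delta\le(\delta-\delta^3/4)\,dt+2\sigma\,dW$, whatever $\lambda$ is. The function

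$$
f(\delta)=\delta+4De^{3/(2D)}\left(1-e^{-\delta/(2D)}\right)
$$

lies between $\delta$ and $C\delta$. The expression $4Df''+(\delta-\delta^3/4)f'$ is at most $-1$ for $\delta\le3$ and at most $-\delta$ for $\delta\ge3$. So the mean distance decays exponentially.

The difference of the two means does not depend on the coupling, and solutions driven by the same noise stay ordered. Letting the initial distance tend to zero, Fatou's lemma therefore bounds the derivative of the flow, $J(t,s)=\exp\int_s^t(1-3y_r^2)\,dr$:

$$
E[J(t,s)\,|\,y_s]\le C_0e^{-2c_0(t-s)},
$$

with $C_0\ge1$ and $c_0>0$ independent of $\lambda$ and $y_s$.

Now let $x'$ be obtained from the stationary solution $x$ by replacing the noise increments on $[0,1]$ with independent ones. Put $m(t)=E|x_t-x'_t|$. Then $m=0$ for $t\le0$, and $m\le m_0$ by Eq. (3). For $1\le t_0\le t\le t_0+\tau$, the delayed forces on $[t_0,t]$ are already known at time $t_0$. Interpolate linearly between the two initial values and the two forces, and differentiate along the interpolation. The bound on $J$ gives

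$$
m(t)\le C_0e^{-2c_0(t-t_0)}m(t_0)+C_0|\epsilon|\int_{t_0}^te^{-2c_0(t-s)}m(s-\tau)\,ds. \tag{23}
$$

Choose $\tau_0$ and $\epsilon_0$ so that $C_0e^{-2c_0\tau_0}+C_0\epsilon_0/c_0\le1/2$. For $\tau\le\tau_0$ the claim follows from the proof of Eq. (5). For $\tau>\tau_0$ define

$$
\rho(t)=\sum_{k\ge0}2^{-k}e^{-c_0(t-k\tau)}\,\mathbf 1_{t\ge k\tau}.
$$

It satisfies $\rho(t)=e^{-c_0t}+\rho(t-\tau)/2$ for $t\ge0$, and $\int_{-\infty}^te^{-2c_0(t-s)}\rho(s)\,ds\le\rho(t)/c_0$. Use Eq. (23) with $t_0=\max(1,t-\tau)$. Induction over successive intervals of length $\tau$ gives $m\le C_0m_0e^{2c_0}\rho$.

Let $F'$ be the monomial evaluated on $x'$. By Eq. (3) and Hölder's inequality,

$$
\theta(t):=\|F_t-F'_t\|_2\le C\sum_jm(t-s_j)^{1/8}.
$$

The integral of $\rho^{1/8}$ is bounded independently of $\tau$, so $\int\theta\,dt\le C$.

Following Ref. [15], observe that $E[F_t|\mathcal F_1]-E[F_t|\mathcal F_0]=E[F_t-F'_t|\mathcal F_1]$ has $L^2$ norm at most $\theta(t)$. By mixing, $F_t$ is the sum of its orthogonal martingale increments on the grid $s+\mathbb Z$. Hence

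$$
|E[F_t\bar F_0]|\le\sum_k\theta(t-k-s)\,\theta(-k-s).
$$

Averaging over $s\in[0,1]$ and integrating over $t$ bounds the left side of Eq. (22) by $(\int\theta\,dt)^2$. This proves the claim.

The expansion is generated by forecasting $F_{t+r}$ from the path up to time $t$, using the dynamics without feedback. Put $s_0=\infty$, $\hat f_n=f_n$ and $\hat f_j=f_jP_{s_j-s_{j+1}}\hat f_{j+1}$. The forecast is

$$
\Psi_t(r)=(P_{r-s_j}\hat f_j)(x_t)\prod_{i<j}f_i(x_{t+r-s_i}),\qquad s_j<r\le s_{j-1},
$$

and $\Psi_t(r)=F_{t+r}$ for $r\le s_n$. Let $\Psi'_t(r)$ be the same expression with $(P_{r-s_j}\hat f_j)'$ as its first factor, and let it be zero for $r\le s_n$.

At fixed $t+r$ the forecast is continuous in $t$. By Itô's formula and the backward equation, its differential is $\Psi'_t(r)(\sigma\,dW_t+\epsilon x_{t-\tau}dt)$. As $r\to\infty$ it tends to $\langle\hat f_1\rangle=E^0F$. Define

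$$
(\mathcal T_\Omega F)_t=\int_0^\infty e^{-i\Omega r}\,\Psi'_t(r)\,dr .
$$

Taking the mean of the differential and integrating over $r$ gives the exact identity

$$
EF=E^0F+\epsilon\,E[x_{t-\tau}\mathcal T_0F]. \tag{24}
$$

If $F$ is odd, then $\Phi_t=\int_0^\infty e^{-i\Omega r}\Psi_t(r)\,dr$ converges. It obeys $d\Phi=(i\Omega\Phi-F)\,dt+(\mathcal T_\Omega F)(\sigma\,dW+\epsilon x_{t-\tau}dt)$, and so

$$
F\,dt\simeq(\mathcal T_\Omega F)\,(\sigma\,dW+\epsilon x_{t-\tau}\,dt). \tag{25}
$$

By Eq. (7), $\mathcal T_\Omega F$ is an integral of monomials of the opposite parity. Their factors are bounded in $\mathcal P$, and their weights $e^{-c(r-s_j)}$ have total mass at most $n/c$. These bounds do not involve $\tau$. The operator $\mathcal T_\Omega$ and multiplication by $x_{t-\tau}$ can therefore be iterated any finite number of times, with bounds uniform in $\tau$. Put

$$
Z_0=g(x_t),\qquad Z_{k+1}=\mathcal T_\Omega(x_{t-\tau}Z_k),\qquad Z^{(n)}=\sum_{k<n}\epsilon^kZ_k. \tag{26}
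$$

Repeated use of Eq. (25) gives $x\,dt\simeq\sigma Z^{(n)}dW+\epsilon^nx_{t-\tau}Z_{n-1}\,dt$. The last term has seminorm $O(|\epsilon|^n)$ by Eq. (22) and Minkowski's inequality. Repeated use of Eq. (24), with Eq. (3) for the remainder, gives

$$
EF=\sum_{k<n}\epsilon^kE^0\!\left[(x_{t-\tau}\mathcal T_0)^kF\right]+O(|\epsilon|^n). \tag{27}
$$

Decrease $\epsilon_0$ if necessary, so that $\|Z^{(n)}\|_2$ stays away from zero. Insert Eq. (27), for $F=Z^{(n)}$ and $F=|Z^{(n)}|^2$, into Eq. (6). This is the second result. *For every $n$ and all sufficiently small $|\epsilon|$,*

$$
\boxed{\;R=\frac{\pi A^2}{4D}\,\Gamma_0(1,D,\Omega)\left[1+\sum_{k=1}^{n-1}\epsilon^kG_k(\tau)+O(|\epsilon|^n)\right],\;} \tag{28}
$$

*where the coefficients $G_k$, generated by Eqs. (26) and (27), and the remainder are bounded uniformly over $0\le\tau<\infty$.*

To display the first coefficient, put $g_r=(P_rg)'$ and $\psi_\tau=(i\Omega-L)^{-1}(xP_\tau g)$. Then

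$$
Z_1=\int_0^\tau e^{-i\Omega r}g_r(x_t)\,x_{t-\tau+r}\,dr+e^{-i\Omega\tau}\psi_\tau'(x_t),
$$

and, with $u$ and $v$ from Eq. (9),

$$
G_1=\int_0^\infty\!\langle(P_ru)'P_\tau x\rangle\,dr+{\rm Re}\left[\int_0^\tau\! e^{-i\Omega r}\langle v\,g_rP_{\tau-r}x\rangle\,dr+e^{-i\Omega\tau}\langle v\,\psi'_\tau\rangle\right]. \tag{29}
$$

At long delay the expansion simplifies. We write $\approx$ for equality up to an integral of monomials of total weight $O(e^{-c\tau})$, and put $\beta=e^{-i\Omega\tau}\langle g\rangle$. Equation (7) gives $\psi'_\tau\approx\langle g\rangle g$. Since $g_r$ is odd, it also gives $P_{\tau-r}g_r\approx0$ for $r\le\tau/4$. Therefore $Z_1\approx Y_1+\beta g$ and $Z_2\approx Y_2+\beta Y_1+\beta^2g$, where

$$
\begin{aligned}
Y_1&=\int_0^{\tau/4}e^{-i\Omega r}g_r(x_t)\,x_{t-\tau+r}\,dr,\\
Y_2&=\int_0^{\tau/4}\!\!\int_0^{\tau/4}e^{-i\Omega(r+s)}(P_sg_r)'(x_t)\,x_{t-\tau+s}\,x_{t-\tau+r+s}\,dr\,ds .
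\end{aligned}
$$

With $Y=g+\epsilon Y_1+\epsilon^2Y_2$, we have in $L^2$

$$
Z^{(3)}=\frac{Y}{1-\epsilon\beta}+O\!\left(|\epsilon|e^{-c\tau}+|\epsilon|^3\right). \tag{30}
$$

The scalar factor drops out of Eq. (6), and it remains to average $Y$ and $|Y|^2$. Let $\kappa(r)=\langle xP_{|r|}x\rangle$. Under $E^0$, $x_t$ decouples from the path before $t-\tau/2$ up to $O(e^{-c\tau})$. Hence Eq. (27) gives

$$
\begin{aligned}
E[f(x_t)\,x_{t-\tau+r}]&=\epsilon\int_0^\infty\langle(P_sf)'\rangle\,\kappa(r+s)\,ds+O(e^{-c\tau}+\epsilon^2),\\
E[k(x_t)\,x_{t-\tau+r}\,x_{t-\tau+s}]&=\langle k\rangle\,\kappa(r-s)+O(e^{-c\tau}+|\epsilon|).
\end{aligned} \tag{31}
$$

The first line holds for odd $f$ and $0\le r\le\tau/4$, and the second for even $k$ and $0\le r,s\le\tau/2$.

The first line evaluates $EY_1$ and $E\bar gY_1$. Through Eq. (24) it also evaluates $Eg$ and $E|g|^2$. The second line evaluates $EY_2$, $E\bar gY_2$ and $E|Y_1|^2$. All the integrals have exponentially decaying kernels and can be extended to infinity. So, within the error in Eq. (30), $EY=\langle g\rangle+\epsilon^2c_1$ and $E|Y|^2=\langle|g|^2\rangle+\epsilon^2c_2$, with $c_1$ and $c_2$ independent of $\tau$. This gives the third result:

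$$
\boxed{\;R=\frac{\pi A^2}{4D}\,\Gamma_0(1,D,\Omega)\left[1+\epsilon^2G_\infty+O\!\left(|\epsilon|e^{-c\tau}+|\epsilon|^3\right)\right],\;} \tag{32}
$$

*where $G_\infty=2\,{\rm Re}(c_1/\langle g\rangle)-c_2/\langle|g|^2\rangle$ does not depend on the delay.*

By Eq. (30), $|\chi|^2$ and $S$ each contain the factor $|1-\epsilon\langle g\rangle e^{-i\Omega\tau}|^{-2}$. This factor produces the resonances found in Ref. [10]. Equation (32) shows that they give no gain in SNR at order $\epsilon$ or $\epsilon^2$.

We now determine the height of the SR peak in the adiabatic limit $\Omega=0$, the case described by Eq. (2). Put $\mathcal R(d)=\Gamma_0(1,d,0)/d$. This function is positive and continuous, and $\mathcal R(d)\le1/d$. As $d\to0$ we have $\langle g\rangle=\langle x^2\rangle/d=O(1/d)$. On $|x|\le1/2$ we have $gp\ge c/d$ and $p\le e^{-c/d}$, so $\langle g^2\rangle\ge c\,d^{-2}e^{c/d}$ and $\mathcal R(d)\to0$.

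Hence $\mathcal R$ attains its maximum on a compact set $\mathcal D\subset(0,\infty)$. Fix any interval $[d_1,d_2]\subset(0,\infty)$ that contains $\mathcal D$ in its interior, and define

$$
R_{\max}(\epsilon,\tau)=\sup_{d_1\le D/(1+\epsilon)^2\le d_2}R\big|_{\Omega=0},\qquad R_*=\frac{\pi A^2}{4}\max_d\mathcal R(d). \tag{33}
$$

By Eq. (8), $R_{\max}(\epsilon,0)=R_*/(1+\epsilon)^2$ exactly. The constant $R_*$ replaces the two-state value $16\sqrt2\,e^{-2}A^2$.

For short delay, set $a=1+\epsilon$ and $d=D/[\gamma(a-3D\mu)^2]$ in Eq. (20). By scaling, $Q$ is $a$ times its value at $(1,D/a^2)$. Also $(a-3D\mu)^{-2}=a^{-2}[1+6a\mu d+O(\eta)]$. Thus

$$
R=\frac{\pi A^2}{4a^2\gamma}\left\{\mathcal R(d)\,[1+a\mu\,k(d)]+O(\eta)\right\},\qquad k(d)=6d+d\,\frac{\langle g'^2\rangle}{\langle g^2\rangle}>0,
$$

where the averages in $k$ are taken at $a=1$, $D=d$. The variable $d$ covers an interval whose ends are within $O(\tau)$ of $d_1$ and $d_2$. As $\mu\to0$, the maximizers of $\mathcal R(1+a\mu k)$ approach $\mathcal D$. We conclude that

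$$
\boxed{\;R_{\max}(\epsilon,\tau)=\frac{R_*}{(1+\epsilon)^2(1+\epsilon\tau)}\left[1+\frac{k_\pm}{2}\,\epsilon(1+\epsilon)\tau^2+o(|\epsilon|\tau^2)\right],\;} \tag{34}
$$

uniformly in $\epsilon$. Here $k_+=\max_{\mathcal D}k$ applies for $\epsilon>0$ and $k_-=\min_{\mathcal D}k$ for $\epsilon<0$. Both are positive, and they coincide if $\mathcal R$ has a single maximizer.

For weak feedback the range of $D$ in Eq. (33) contains $\mathcal D$, and Eq. (32) gives

$$
R_{\max}(\epsilon,\tau)=R_*\left[1+O\!\left(\epsilon^2+|\epsilon|e^{-c\tau}\right)\right]. \tag{35}
$$

The relative change of the peak caused by the delay is therefore

$$
\frac{R_{\max}(\epsilon,\tau)}{R_{\max}(\epsilon,0)}-1=
\begin{cases}
-\epsilon\tau\,[1+O(\tau)], & \tau\text{ small},\\[3pt]
2\epsilon\,[1+O(|\epsilon|+e^{-c\tau})], & |\epsilon|\text{ small}.
\end{cases} \tag{36}
$$

So there are $\tau_1$ and $\tau_2$, independent of $\epsilon$, with the following properties. For $0<\tau\le\tau_1$ the change has the sign of $-\epsilon$. For $\tau\ge\tau_2$ and sufficiently small $|\epsilon|$ it has the sign of $\epsilon$.

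For weak feedback $R_{\max}$ is continuous in $\tau$. Indeed, solutions on finite time intervals depend continuously on $\tau$ and $D$, mixing is uniform for bounded $\tau$, and $S$ is bounded below. The change therefore passes through zero between $\tau_1$ and $\tau_2$. *For weak negative feedback the peak attains its greatest height at a delay in $(0,\tau_2)$. For weak positive feedback it attains its least height at a delay in that interval.*

The disagreement between Eqs. (2) and (34) has a simple origin. The effective equation of Ref. [11] has drift $\gamma(b+A\cos\Omega t)$ and diffusion coefficient $D$. To first order, Eq. (10) has drift $(b+A\cos\Omega t)/\gamma$ and diffusion coefficient $D/\gamma^2$, as does the approximation of Ref. [1]. At $\Omega=0$ the two differ only by a factor $\gamma^2$ in the rate at which time runs. They have the same stationary density, so the comparison of densities with simulation in Ref. [11] cannot distinguish them. The adiabatic SNR is proportional to that rate, and the factor $\gamma^2$ turns $1/(1+\epsilon\tau)$ into $1+\epsilon\tau$.

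Physically, a short delay adds a friction $\epsilon\tau$ without adding noise. The resulting change of effective temperature is undone by retuning $D$, and only the change of time scale remains in the peak. The $\tau^2$ term in Eq. (34) always opposes this effect. At long delay the returning signal is almost independent of the present position, so it no longer changes the depth of the wells. The loop then multiplies signal and noise by the same factor, and the peak returns to $R_*$ up to $O(\epsilon^2)$.

In summary, we have obtained the linear-response SNR of the delayed double well with error bounds, to second order in the delay for any $\epsilon>-1$ and to all orders in weak feedback for any delay. A short delay suppresses SR for positive feedback and promotes it for negative feedback. For weak feedback a long delay has the opposite effect, and the extremal delay is finite. The constants in the bounds have not been optimized, and strong feedback combined with long delay remains open.
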